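# A short proof of local well-posedness for the generalized Hartree equation with $p<2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arora, Riaño and Roudenko proved that the generalized Hartree equation with $p<2$ is locally well-posed for non-vanishing data in a weighted Sobolev space. We give a short, self-contained proof of their theorem, under weaker assumptions on the number of derivatives. We divide the solution by its decay profile and work in a normed algebra on which the weighted Riesz potential is bounded. The nonlinear estimate then follows from one factorization.

## 1. The theorem

Put $w(x)=(1+|x|^2)^{1/2}$, $K(x)=|x|^{\gamma-N}$ and $k=\lfloor N/2\rfloor$. For $1<p<2$, $0<\gamma<N$ and $\mu\in\mathbb C$, consider on $\mathbb R^N$ the problem

$$
iu_t+\Delta u+\mu\,\mathcal N(u)=0,\qquad u(0)=u_0,\qquad \mathcal N(u)=(K*|u|^p)\,|u|^{p-2}u. \tag{1}
$$

Fix a real number $m$ and integers $M,s$ such that

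$$
\max\Big\{\frac{2\gamma+N}{4(p-1)},\frac N2\Big\}<m<\frac{N-2\gamma}{2(2-p)}, \tag{2}
$$

$$
M+m\le s\le 2r,\qquad\text{where } r:=M-k-1. \tag{3}
$$

These conditions imply $\gamma<N/2$ and $r\ge k+2$. Let $X$ be the space of $f\in H^s(\mathbb R^N)$ for which

$$
\|f\|_X=\sum_{|\alpha|\le k}\|w^m\partial^\alpha f\|_\infty+\sum_{k<|\alpha|\le M}\|w^m\partial^\alpha f\|_2+\sum_{M<|\alpha|\le s}\|\partial^\alpha f\|_2
$$

is finite. Since $w^{-m}\in L^2$, this is a Banach space continuously embedded in $H^s$. For $\eta,\lambda>0$ define the closed set

$$
\Omega(\eta,\lambda)=\{f\in X:\ \|f\|_X\le\eta,\ \ w^m|f|\ge\lambda \text{ on }\mathbb R^N\}.
$$

**Theorem.** *Assume (2) and (3), and let $\eta,\lambda>0$. There is $T>0$, depending only on $\eta,\lambda$ and the fixed parameters, such that for every $u_0\in\Omega(\eta,\lambda)$ problem (1) has exactly one solution $u\in C([0,T];X)$. It satisfies $w^m|u|\ge\lambda/2$, and the map $u_0\mapsto u$ is Lipschitz from $\Omega(\eta,\lambda)$ to $C([0,T];X)$.*

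### Previous work

For $p\ge2$, the $H^1$ local theory is due to Arora and Roudenko [2]. For $p<2$, the function $|z|^{p-2}z$ is not Lipschitz at $0$. The idea of avoiding such a singularity by propagating a lower bound $|u|\gtrsim w^{-m}$, in a space like $X$, is due to Cazenave and Naumkin [3], who treated the power nonlinearity.

The known result for (1) is that of Arora, Riaño and Roudenko [1, Theorem 1.1]. They prove existence, uniqueness and continuous dependence in $X$ with $s=M+M_0-N$. They assume $\frac43<p<2$, $0<\gamma<\frac{N(3p-4)}{2p}$, condition (2), and

$$
M_0>\max\Big\{\frac{(N-\gamma)(2mp-N)}{4m(p-1)-N},\,N+m\Big\},\qquad M>\max\{M_0-N+2k+2,\ 4k+5+m\}.
$$

Our Theorem contains theirs. Indeed, $M_0>N+m$ gives $s>M+m$, and $M>M_0-N+2k+2$ gives $s<2r$. For continuous dependence on a full neighbourhood of $u_0$, apply the Theorem to $\Omega(\eta+\lambda/2,\lambda/2)$, which contains the $X$-ball of radius $\lambda/2$ about $u_0$. Their restrictions on $p$ and $\gamma$ follow from (2), so the range of $(p,\gamma,m)$ is the same in both theorems.

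The proof in [1] uses:

- the Muckenhoupt–Wheeden theorem on fractional integrals;
- $A_2$-weighted bounds for the Riesz transforms;
- Stein's square-function characterization of Bessel potential spaces;
- fractional estimates of Nahas and Ponce [5];
- a weighted comparison of homogeneous and inhomogeneous fractional derivatives.

It estimates $\mathcal N(u)$ in several cases, according to how many derivatives fall on the potential, and then repeats the analysis for $\mathcal N(u)-\mathcal N(v)$. I know of no other proof. The recent papers [6, 7] apply the Cazenave–Naumkin method to local nonlinearities.

### What is new

The contribution is the proof, which uses none of the tools listed above. It needs only the Leibniz and chain rules, integration by parts, the embedding $H^{k+1}\subset L^\infty$, the inequalities of Hölder, Young, Minkowski and Gronwall, and the contraction principle.

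The new ingredients are the algebra $A$ and the factorization (8) in Section 3. Together they treat all derivatives, and differences, at once. As by-products, the hypotheses

$$
M_0>\frac{(N-\gamma)(2mp-N)}{4m(p-1)-N}\qquad\text{and}\qquad M>4k+5+m
$$

are removed, and only the size of the kernel $K$ matters (see the final remark).

### Notation

Implicit constants depend only on the fixed parameters. We use the pointwise quantity

$$
|f|_j(x)=\sum_{|\alpha|\le j}|\partial^\alpha f(x)|.
$$

For every real $c$ we have $|\partial^\alpha w^{\pm c}|\lesssim w^{\pm c}$. The Leibniz rule therefore gives

$$
|w^cf|_j\asymp w^c|f|_j. \tag{4}
$$

Applying $H^{k+1}\subset L^\infty$ to $w^m\partial^\alpha f$ and using (4), we get

$$
\|w^m\partial^\alpha f\|_\infty\lesssim\sum_{k<|\beta|\le M}\|w^m\partial^\beta f\|_2\qquad(k<|\alpha|\le r). \tag{5}
$$

## 2. The potential

For real $a,b$ let $P_{a,b}f=w^a\,\big(K*(w^{-b}f)\big)$. The following lemma is an easy non-endpoint variant of the Stein–Weiss inequality [8]. We prove it by the usual splitting of the kernel.

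**Lemma 1.** *Let $q\in\{2,\infty\}$. If $b-a>\gamma$, $\ a+N/q<N-\gamma$ and $b+N/q>\gamma$, then $P_{a,b}$ is bounded on $L^q$.*

*Proof.* The hypotheses allow us to choose $\theta\in(0,N-\gamma)$ with
$$a+N/q<\theta<b+N/q-\gamma.$$
Let $\rho=\max\{w(x),w(y)\}$. If $|x-y|\le\rho/2$, then $w(x)\asymp w(y)\asymp\rho\gtrsim w(x-y)$, because $w$ is $1$-Lipschitz. Otherwise $K(x-y)\lesssim\rho^{\gamma-N}\le w(x)^{-\theta}w(y)^{\theta+\gamma-N}$. Hence

$$
w(x)^aK(x-y)w(y)^{-b}\lesssim (Kw^{a-b})(x-y)+w(x)^{a-\theta}\,w(y)^{\theta+\gamma-N-b}.
$$

Here $Kw^{a-b}\in L^1$, $\ w^{a-\theta}\in L^q$ and $w^{\theta+\gamma-N-b}\in L^{q'}$. Apply Young's inequality to the first term and Hölder's to the second. ∎

## 3. The nonlinearity

Fix $\sigma\in(N/2,m)$ so close to $N/2$ that

$$
a:=m(2-p)+\sigma,\quad b:=mp\qquad\text{satisfy}\qquad a<N-\gamma,\quad b-a>\gamma. \tag{6}
$$

This is possible because, at $\sigma=N/2$, these two inequalities are exactly the two bounds in (2) that involve $\gamma$. Write $P=P_{a,b}$. Let $A$ be the space of $v\in H^s_{\rm loc}$ with finite norm

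$$
\|v\|_A=\big\||v|_r\big\|_\infty+\big\|w^{-\sigma}|v|_M\big\|_2+\big\|w^{-m}|v|_s\big\|_2. \tag{7}
$$

Since $\sigma,m>N/2$, the constant function $1$ belongs to $A$. Parts (ii) and (iii) below are elementary versions of the classical product and composition estimates associated with Moser [4].

**Lemma 2.**

(i) *$\|w^mu\|_A\lesssim\|u\|_X$ and $\|w^{-m-\sigma}v\|_X\lesssim\|v\|_A$.*

(ii) *$\|fg\|_A\lesssim\|f\|_A\|g\|_A$.*

(iii) *If $F\in C_c^\infty(\mathbb C)$, with smoothness in the real sense, then $v\mapsto F(v)$ maps $A$ to $A$, and it is bounded and Lipschitz on every ball.*

(iv) *$P$ is bounded on $A$.*

*Proof.* (i) By (4),
$$\|w^mu\|_A\asymp\|w^m|u|_r\|_\infty+\|w^{m-\sigma}|u|_M\|_2+\||u|_s\|_2.$$
Each term is $\lesssim\|u\|_X$: the first by (5), the second because $w^{-\sigma}\in L^2\cap L^\infty$, and the third because $X\subset H^s$. The second inequality follows from (4) and the evident bound
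$$\|u\|_X\lesssim\|w^m|u|_k\|_\infty+\|w^m|u|_M\|_2+\||u|_s\|_2.$$

(ii) Let $j\le s$. Since $s\le2r$, a product of derivatives of total order at most $j$ has at most one factor of order greater than $r$. For functions in $A$, all the other factors are bounded. So the Leibniz rule gives, pointwise,

$$
|fg|_j\lesssim\|f\|_A\,|g|_j+\|g\|_A\,|f|_j.
$$

Insert this in (7), with $j=r,M,s$.

(iii) Write $v=v_1+iv_2$. By the chain rule, $\partial^\alpha (F(v))$ is a finite sum of terms. Each is a bounded function $(\partial^\nu F)(v)$ times a product of derivatives of $v_1,v_2$ of total order $|\alpha|$. The observation in (ii) gives

$$
|F(v)|_j\le C_{F,R}\,(1+|v|_j)\qquad(j\le s,\ \|v\|_A\le R).
$$

(The Leibniz and chain rules are valid in $A$: mollifications converge in $H^s_{\rm loc}$, and their derivatives of order at most $r$ converge boundedly a.e.) Since $1\in A$, the map $v\mapsto F(v)$ is bounded on balls. The same holds for $\partial_1F$ and $\partial_2F$. The Lipschitz bound now follows from (ii), Minkowski's inequality and

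$$
F(v)-F(\tilde v)=\sum_{l=1}^2(v_l-\tilde v_l)\int_0^1(\partial_lF)\big(\tilde v+\tau(v-\tilde v)\big)\,d\tau.
$$

(iv) Let $g\in A$. Then $w^{-b}g\in H^s$ because $b>m$, and $K\in L^1+L^2$ because $\gamma<N/2$. Thus $\partial^\alpha\big(K*(w^{-b}g)\big)=K*\partial^\alpha(w^{-b}g)$ for $|\alpha|\le s$. Using (4) twice, we get, for $j\le s$ and real $c$,

$$
w^{-c}|Pg|_j\lesssim P_{a-c,\,b-c}\big(w^{-c}|g|_j\big).
$$

Take the $L^q$ norm for $(j,c,q)=(r,0,\infty)$, $(M,\sigma,2)$ and $(s,m,2)$. Lemma 1 applies each time, since

$$
(b-c)-(a-c)>\gamma,\qquad a-c+N/q\le a<N-\gamma,\qquad b-c+N/q>N/2>\gamma.\qquad ∎
$$

For any $u\in X$, put $v=w^mu$. Since $a-m-\sigma=-m(p-1)$ and $b=mp$, we have

$$
\boxed{\ \mathcal N(u)=w^{-m-\sigma}\cdot P(|v|^p)\cdot|v|^{p-2}v.\ } \tag{8}
$$

**Proposition 3.** *For all $R,\delta>0$, the map $\mathcal N:\Omega(R,\delta)\to X$ is bounded and Lipschitz.*

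*Proof.* For $u\in\Omega(R,\delta)$, the function $v=w^mu$ takes values in the annulus $\delta\le|z|\le R$. Choose $F,G\in C_c^\infty(\mathbb C)$ equal to $|z|^p$ and $|z|^{p-2}z$, respectively, on this annulus. By Lemma 2(i), (iii) and (iv), the maps $u\mapsto P(F(v))$ and $u\mapsto G(v)$ are bounded and Lipschitz from $\Omega(R,\delta)$ to $A$. By (ii), so is their product. By (i), multiplication by $w^{-m-\sigma}$ is bounded from $A$ to $X$. Now use (8). ∎

## 4. The linear flow

We follow the plan of [3]: an energy estimate for the high derivatives, then integration in time for the low ones. The classical proof of interpolation inequalities by integration by parts makes this work for real $m$.

**Proposition 4.** *There is $C_0\ge1$ such that, for $f\in X$ and $0\le t\le1$,*

$$
\|e^{it\Delta}f\|_X\le C_0\|f\|_X,\qquad\|w^m(e^{it\Delta}f-f)\|_\infty\le C_0\,t\,\|f\|_X.
$$

*Moreover, $t\mapsto e^{it\Delta}f$ belongs to $C([0,1];X)$.*

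*Proof.* **The $L^2$ terms.** Let $n=s-M$, so that $n\ge m$. For a Schwartz function $g$, put $E_j(t)=\|w^{m-j}\nabla^je^{it\Delta}g\|_2$, where $\nabla^j$ is the tensor of all derivatives of order $j$. Since $|\nabla w|\le1\le w$, one integration by parts and the Cauchy–Schwarz inequality give each of

$$
\frac{d}{dt}E_0^2\le4m\,E_0E_1,\qquad E_j^2\lesssim E_{j-1}(E_j+E_{j+1})\quad(1\le j<n).
$$

The second inequality implies $E_j\le\varepsilon E_{j+1}+C_\varepsilon E_{j-1}$ for every $\varepsilon>0$. By induction on $j$, it follows that $E_j\le\varepsilon E_{j+1}+C'_\varepsilon E_0$ for every $\varepsilon>0$: insert the bound for $E_{j-1}$, with a small enough parameter, and absorb $E_j$. Chaining these bounds and using $w^{m-n}\le1$, we obtain

$$
E_1\lesssim E_0+E_n\lesssim E_0+\|g\|_{H^n}.
$$

Gronwall's inequality now gives

$$
\sup_{0\le t\le1}\|w^me^{it\Delta}g\|_2\lesssim\|w^mg\|_2+\|g\|_{H^n}. \tag{9}
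$$

By cutting off and mollifying, Schwartz functions are dense for the norm on the right. So (9) holds whenever that norm is finite, and $t\mapsto w^me^{it\Delta}g$ is then continuous in $L^2$, as a uniform limit of continuous functions.

Now let $f\in X$ and $u(t)=e^{it\Delta}f$. Apply (9) to $g=\partial^\alpha f$ for $k<|\alpha|\le M$, and recall that $e^{it\Delta}$ is a strongly continuous unitary group on $H^s$. This gives the required bound and continuity for all the $L^2$ terms in the norm of $X$.

**The $L^\infty$ terms.** Let
$$h_j=\sup_{0\le t\le1}\ \max_{|\alpha|=j}\|w^m\partial^\alpha u(t)\|_\infty.$$
Since $r\ge k+2$, the first step and (5) give $h_{k+1}+h_{k+2}\lesssim\|f\|_X$. For $|\alpha|\le k$, the identity

$$
\partial^\alpha u(t)-\partial^\alpha u(t')=i\int_{t'}^t\Delta\partial^\alpha u(\tau)\,d\tau
$$

holds in $H^{k+1}$, and hence pointwise. With $t'=0$ it gives $h_j\le\|f\|_X+Nh_{j+2}$ for $j\le k$. By downward induction, $h_j\lesssim\|f\|_X$ for all $j\le k+2$. The same identity then gives

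$$
\|w^m\partial^\alpha(u(t)-u(t'))\|_\infty\lesssim|t-t'|\,\|f\|_X\qquad(|\alpha|\le k),
$$

which proves the remaining assertions. ∎

## 5. Proof of the Theorem

We set $|z|^{p-2}z=0$ at $z=0$. The maps $v\mapsto|v|^p$, $v\mapsto|v|^{p-2}v$ and $P$ are continuous on $L^\infty$, so (8) shows that $\mathcal N:X\to L^2$ is continuous. Hence, for any $u\in C([0,T];X)$, even one with zeros, (1) is equivalent to Duhamel's equation in $L^2$:

$$
u(t)=\Phi u(t):=e^{it\Delta}u_0+i\mu\int_0^te^{i(t-\tau)\Delta}\mathcal N(u(\tau))\,d\tau.
$$

**Existence.** Let $\Omega'=\Omega(2C_0\eta,\lambda/2)$. By Proposition 3, some number $L$ bounds both the size and the Lipschitz constant of $\mu\mathcal N:\Omega'\to X$. Choose $T\in(0,1]$ with

$$
C_0T(\eta+L)\le\min\{\eta,\ \lambda/2,\ 1/2\}.
$$

The set $C([0,T];\Omega')$ contains the constant path $u_0$. It is complete for the metric $d(u,\tilde u)=\sup_t\|u(t)-\tilde u(t)\|_X$. For $u,\tilde u$ in this set, Proposition 4 gives $\Phi u\in C([0,T];X)$ and

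$$
\begin{aligned}
\|\Phi u(t)\|_X&\le C_0\eta+C_0TL\le2C_0\eta,\\
\|w^m(\Phi u(t)-u_0)\|_\infty&\le C_0T(\eta+L)\le\lambda/2,\\
d(\Phi u,\Phi\tilde u)&\le C_0TL\,d(u,\tilde u)\le\tfrac12\,d(u,\tilde u).
\end{aligned}
$$

The second line implies $w^m|\Phi u|\ge\lambda/2$. So $\Phi$ is a contraction of $C([0,T];\Omega')$, and its fixed point $u$ solves (1).

**Lipschitz dependence.** Let $u,\tilde u$ be the fixed points for data $u_0,\tilde u_0\in\Omega(\eta,\lambda)$. Then $d(u,\tilde u)\le C_0\|u_0-\tilde u_0\|_X+\frac12d(u,\tilde u)$, so
$$d(u,\tilde u)\le2C_0\|u_0-\tilde u_0\|_X.$$

**Uniqueness in all of $C([0,T];X)$.** Let $\tilde u$ be any solution in this class with datum $u_0$. Let $t_0$ be the largest time such that $\tilde u=u$ on $[0,t_0]$, and suppose $t_0<T$. By continuity, both solutions stay in $\Omega(3C_0\eta,\lambda/4)$ on $[0,t_1]$ for some $t_1>t_0$. Propositions 3 and 4 give

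$$
\|u(t)-\tilde u(t)\|_X\le C\int_0^t\|u(\tau)-\tilde u(\tau)\|_X\,d\tau\qquad(0\le t\le t_1).
$$

By Gronwall's inequality, $u=\tilde u$ on $[0,t_1]$, a contradiction. ∎

**Remark.** The kernel was never differentiated, and its Fourier transform was never used. The Theorem therefore holds, with the same proof, for every measurable complex-valued kernel satisfying $|K(x)|\le C|x|^{\gamma-N}$.
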